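\documentclass[12pt,a4paper,reqno]{amsart}

\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{assu}[thm]{Assumption}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\sA}{\mathscr{A}}
\newcommand{\sK}{\mathscr{K}}
\newcommand{\sL}{\mathscr{L}}
\newcommand{\nn}{\mathbb{N}}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\de}{\delta}
\newcommand{\inn}[1]{\langle #1 \rangle}
\DeclareMathOperator{\diag}{diag}

\begin{document}
\title[Differentiable absorption by a geometric series]{Differentiable absorption of Hilbert $C^*$-modules by a geometric series}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{46L08, 46L87; 46L57, 58B34}
\keywords{Hilbert $C^*$-modules, derivations, differentiable absorption, frames, Hankel matrices.}

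\begin{abstract}
Kasparov's absorption theorem embeds every countably generated Hilbert $C^*$-module as a complemented submodule of the standard module. Kaad's differentiable absorption theorem makes the embedding compatible with a derivation on the base algebra, as soon as some sequence of generators has differentiable inner products. We give a short and elementary proof of Kaad's theorem under its original hypotheses. The embedding is built from the powers of one operator, so that its range projection is a block Hankel matrix. After regularization, the Leibniz rule shows that the antidiagonals of this matrix form an absolutely convergent series of differentiable compact operators.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{s:intro}
Let $X$ be a countably generated Hilbert $C^*$-module over a $C^*$-algebra $A$, and let $H_A$ be the standard module of square summable sequences in $A$. Kasparov proved that $H_A$ contains a complemented copy of $X$, \cite{Kas,MiPh,Lan}:

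\begin{thm}[Continuous absorption]\label{t:conint}
The module $X$ admits an adjointable isometry $W$ into $H_A$.
\end{thm}

Suppose that $A$ carries a densely defined derivation $\de$. One would then like to differentiate the projection $P = WW^*$ and obtain a connection $P \de P$ on $X$, since connections are an ingredient of the unbounded Kasparov product, \cite{KaLe,Mes}. The derivative of $P$ may however be unbounded. Kaad showed in \cite{Kaa} that this can be compensated for by a regularizing operator. The purpose of this note is to give a simpler proof of his theorem.
\medskip

We use the setting of \cite[Section 3]{Kaa}. It consists of an injective $*$-homomorphism $\rho : A \to B$ into a $C^*$-algebra, a dense $*$-subalgebra $\sA \subseteq A$, and a linear map $\de : \sA \to B$ with
\[
\de(ab) = \de(a)\rho(b) + \rho(a)\de(b), \qquad \de(a^*) = -\de(a)^* \qquad (a,b \in \sA).
\]
We assume that $\de$ is closable: if $a_n \to 0$ and $\de(a_n) \to b$, then $b = 0$. None of the algebras has to be unital.

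Apply $\rho$ and $\de$ entrywise to the finite matrices $M_\infty(\sA)$, regarded as compact operators on $H_A$, and put
\[
\|x\|_\de := \|x\| + \|\de(x)\|.
\]
The completion of $M_\infty(\sA)$ in this norm is the Banach algebra $\sK(H_A)_\de$ of \emph{differentiable compact operators}. Closability, applied to each entry, shows that it is a subalgebra of the compact operators $\sK(H_A)$. One hypothesis relates $X$ to $\de$:

\begin{assu}\label{a:gen}
The module $X$ is the closed $A$-span of elements $\xi_1, \xi_2, \ldots$ whose inner products $\inn{\xi_i,\xi_j}$ all belong to $\sA$.
\end{assu}

\begin{thm}[Differentiable absorption, \cite{Kaa}]\label{t:difint}
Under Assumption \ref{a:gen}, one can choose an adjointable isometry $W : X \to H_A$, with range projection $P := WW^*$, and a positive adjointable operator $K$ on $H_A$ so that
\begin{enumerate}
\item $KP = PK$;
\item the image of $W^*KW$ is dense in $X$;
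\item $PK \in \sK(H_A)$;
\item $PK^2 \in \sK(H_A)_\de$.
\end{enumerate}
\end{thm}

We now outline the two parts of the proof and compare them with earlier work. The only previous proof of Theorem \ref{t:difint} known to us is Kaad's, and our references to it follow the arXiv version of \cite{Kaa}.
\medskip

Section \ref{s:con} constructs $W$. The classical proofs of Theorem \ref{t:conint} use orthonormalization, \cite{Kas}, or polar decomposition, \cite{MiPh}. Kaad's idea was instead to approximate the formal inverse of the Gram matrix $G = \{\inn{\xi_i,\xi_j}\}$, to build $W$ from the square roots of the successive increments, and to take $K = \diag(G)$. We retain this scheme. But where he uses the resolvents $(G + 1/n)^{-1}$, we use the partial sums of the geometric series $\sum_n (1-G)^n$. The square roots of the increments are then the powers of the single operator $R = (1-G)^{1/2}$. The resulting isometry is a module version of the classical embedding of a strongly stable contraction into a backward shift, \cite{SzFo}, which is also used to produce tight frames in Hilbert spaces, \cite[Theorem 8]{AlPe}. For the general relation between module frames and approximate units, see \cite[Section 2]{ArBa}.

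Section \ref{s:dif} treats the derivation, and this is where the simplification lies. In \cite{Kaa} the operators $(1+nG)^{-1/2}$ have to be differentiated. This is done with a spectral invariance theorem from \cite{BlCu}, an integral formula, and estimates involving fractional powers of $G$. The outcome is a bound $O(n^{-1+\varepsilon})$ which is only square summable, so a factorization through column operators and several further convergence arguments are needed to reach (4). We need none of these steps. For our isometry, $PK^2$ is the block Hankel matrix $\{G^3R^{n+m}\}$, and
\[
G^3R^n = (S^nGS^n)^3, \qquad S := (1-G)^{1/12}.
\]
The operator $S^nGS^n$ has norm $O(1/n)$, and its derivative is $O(1)$ by the Leibniz rule. Hence $\|G^3R^n\|_\de = O(1/n^2)$, and summing over the antidiagonals gives (4).

Both sections rely only on the continuous functional calculus and on basic facts about Hilbert $C^*$-modules, for which we refer to \cite{Lan}.

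\section{Continuous absorption}\label{s:con}
\emph{In this section $X$ is any Hilbert $C^*$-module over $A$ with a sequence of generators $\{\xi_j\}_{j=1}^\infty$, rescaled so that $\sum_j \|\xi_j\| \leq 1$.}
\medskip

The map $\eta \mapsto \inn{\xi_j,\eta}$ from $X$ to $A$ is adjointable and has norm at most $\|\xi_j\|$. Placing it in the $j$th coordinate and summing over $j$, we get an adjointable contraction
\[
\Phi : X \to H_A, \qquad \Phi\eta = \{\inn{\xi_j,\eta}\}_{j=1}^\infty, \qquad \Phi^*\{a_j\} = \sum_{j=1}^\infty \xi_j a_j.
\]
The image of $\Phi^*$ is dense because the $\xi_j$ generate $X$. Consider the positive contractions
\[
T := \Phi^*\Phi \ \text{ on } X, \qquad G := \Phi\Phi^* \ \text{ and } \ R := (1-G)^{1/2} \ \text{ on } H_A.
\]
The matrix of $G$ is $\{\inn{\xi_i,\xi_j}\}$, and $G\Phi = \Phi T$. All our decay estimates come from the scalar inequality
\begin{equation}\label{eq:scalar}
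t(1-t)^r \leq te^{-rt} \leq 1/r \qquad (0 \leq t \leq 1, \ r > 0).
\end{equation}

\begin{lemma}\label{l:geo}
Every $\eta \in X$ satisfies $\eta = \sum_{n=0}^\infty T(1-T)^n\eta$. In particular, $T$ has dense image.
\end{lemma}
\begin{proof}
The first $N$ terms add up to $\eta - (1-T)^N\eta$. By \eqref{eq:scalar},
\[
\|(1-T)^N\Phi^*\|^2 = \|T(1-T)^{2N}\| \leq \frac{1}{2N}.
\]
So the contractions $(1-T)^N$ tend to zero pointwise on the dense image of $\Phi^*$, and therefore on all of $X$.
\end{proof}

Let $H_A^\infty := \bigoplus_{n=0}^\infty H_A$ be the Hilbert module direct sum. This is the standard module with coordinates labelled by $\nn_0 \times \nn$ instead of $\nn$, so the next result proves Theorem \ref{t:conint}.

\begin{thm}\label{t:con}
The formula
\[
W\eta := \{R^n\Phi\eta\}_{n=0}^\infty
\]
defines an adjointable isometry $W : X \to H_A^\infty$. The projection $P = WW^*$ has the block matrix $\{GR^{n+m}\}_{n,m \geq 0}$.
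\end{thm}
\begin{proof}
Since $\Phi^*R^{2n}\Phi = \Phi^*(1-G)^n\Phi = T(1-T)^n$, Lemma \ref{l:geo} gives
\[
\sum_{n=0}^\infty \inn{R^n\Phi\eta, R^n\Phi\eta} = \inn{\eta,\eta},
\]
with convergence in the norm of $A$. Thus $W$ is well defined and isometric.

For a finitely supported $x = \{x_n\} \in H_A^\infty$ put $Vx := \sum_n \Phi^*R^nx_n$. Then $\inn{Vx,\eta} = \inn{x,W\eta}$ for all $\eta \in X$, and the choice $\eta = Vx$ shows that $\|Vx\| \leq \|x\|$. So $V$ extends by continuity to an adjoint of $W$. The $(n,m)$ block of $WW^*$ is $R^n\Phi\Phi^*R^m = GR^{n+m}$.
\end{proof}

\section{Differentiable absorption}\label{s:dif}
\emph{From now on $\rho$ and $\de$ are as in Section \ref{s:intro}, and the generators satisfy Assumption \ref{a:gen}. We leave aside the trivial case $A = 0$.}
\medskip

Put $c_j := 1 + \max_{i,k \leq j}\|\inn{\xi_i,\xi_k}\|_\de$ and replace each $\xi_j$ by $3^{-j}c_j^{-1}\xi_j$. The new generators satisfy $\|\inn{\xi_i,\xi_j}\|_\de \leq 3^{-i-j}$. In particular $\|\xi_j\| \leq 3^{-j}$, so Section \ref{s:con} applies, and we keep its notation. Summing the entries of $G$ gives
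\begin{equation}\label{eq:gram}
G \in \sK(H_A)_\de, \qquad \|G\|_\de \leq \sum_{i,j=1}^\infty 3^{-i-j} = \frac14.
\end{equation}

The maps $\rho$ and $\de$ extend by continuity to $\sK(H_A)$ and $\sK(H_A)_\de$, respectively. We adjoin the identity operator to both algebras and set $\rho(1) := 1$ and $\de(1) := 0$ in $\sL(H_B)$. Then $\rho$ is still a $*$-homomorphism of $C^*$-algebras, hence contractive, and the Leibniz rule still holds. Consequently
\begin{equation}\label{eq:power}
\|\de(x^k)\| \leq k\,\|x\|^{k-1}\,\|\de(x)\| \qquad \big(x \in \sK(H_A)_\de + \cc 1, \ k \geq 1\big).
\end{equation}

\begin{lemma}\label{l:decay}
The operators $G^3R^n$, $n \geq 0$, belong to $\sK(H_A)_\de$, and $\|G^3R^n\|_\de = O(1/n^2)$ as $n \to \infty$.
\end{lemma}
\begin{proof}
Consider the positive contraction
\[
S := (1-G)^{1/12} = 1 + \sum_{k=1}^\infty \binom{1/12}{k}(-G)^k.
\]
The binomial coefficients have modulus at most one, so by \eqref{eq:gram} the series converges in $\sK(H_A)_\de$. Thus $S \in \sK(H_A)_\de + \cc 1$. As $S$ commutes with $G$ and $S^6 = R$, we have
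\[
y_n := S^nGS^n \in \sK(H_A)_\de \qquad \text{and} \qquad y_n^3 = G^3R^n.
\]
For $n \geq 1$, the inequalities \eqref{eq:scalar} and \eqref{eq:power} give
\[
\|y_n\| \leq 6/n, \qquad \|GS^n\| \leq 12/n, \qquad \|\de(S^n)\| \leq n\,\|\de(S)\|.
\]
The factors $n$ and $1/n$ therefore cancel in the two outer terms of
\[
\de(y_n) = \de(S^n)\,\rho(GS^n) + \rho(S^n)\,\de(G)\,\rho(S^n) + \rho(S^nG)\,\de(S^n),
\]
and $\|\de(y_n)\| \leq C := 24\,\|\de(S)\| + \|\de(G)\|$. A second use of \eqref{eq:power} yields
\[
\|y_n^3\|_\de \leq (6/n)^3 + 3\,(6/n)^2\,C. \qedhere
\]
\end{proof}

Define $\sK(H_A^\infty)_\de$ in the same way as $\sK(H_A)_\de$, using finite matrices over $\sA$ indexed by $\nn_0 \times \nn$. Relabelling the coordinates preserves finite matrices and their norms, and it commutes with $\de$. Any bijection $\nn \to \nn_0 \times \nn$ thus identifies $H_A$ with $H_A^\infty$ and $\sK(H_A)_\de$ with $\sK(H_A^\infty)_\de$. So Theorem \ref{t:difint} follows from this explicit version:

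\begin{thm}\label{t:dif}
Let $W$ and $P$ be as in Theorem \ref{t:con}, and let $K := \diag(G)$ be the positive contraction $\{x_n\} \mapsto \{Gx_n\}$ on $H_A^\infty$. Then
\begin{enumerate}
\item $KP = PK$;
\item the image of $W^*KW$ is dense in $X$;
\item $PK \in \sK(H_A^\infty)$;
\item $PK^2 \in \sK(H_A^\infty)_\de$.
\end{enumerate}
\end{thm}
\begin{proof}
From $GR^n\Phi = R^n\Phi T$ we get $KW = WT$. Hence $KP = WTW^*$ is positive, in particular selfadjoint, and this gives (1). Moreover $W^*KW = T$, so (2) holds by Lemma \ref{l:geo}.

By Theorem \ref{t:con}, the block matrix of $PK^2$ is $\{G^3R^{n+m}\}_{n,m \geq 0}$. Let $E_l$ be its $l$th antidiagonal, which has the block $G^3R^l$ where $n+m = l$ and zeros elsewhere. There are finitely many such blocks and they lie in $\sK(H_A)_\de$. So $E_l \in \sK(H_A^\infty)_\de$, and $\de(E_l)$ is computed blockwise. Reversing the order of the first $l+1$ block rows makes both $E_l$ and $\de(E_l)$ block diagonal, whence
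\[
\|E_l\|_\de = \|G^3R^l\|_\de.
\]
By Lemma \ref{l:decay}, the series $\sum_{l \geq 0} E_l$ converges absolutely in the Banach algebra $\sK(H_A^\infty)_\de$. Its sum has the same blocks as $PK^2$ and is therefore equal to $PK^2$. This proves (4).

Finally, $PK$ is the positive square root of $PK^2$, which lies in the $C^*$-algebra $\sK(H_A^\infty)$ by (4). This proves (3).
\end{proof}

\begin{remark}
Kaad's construction of Gra\ss mann connections and of selfadjoint regular lifts, \cite[Sections 4, 5 and 7]{Kaa}, starts from a pair $(W,K)$ with properties (1)--(4) and a sequence in $X$ which implements $W$. Here such a sequence can be written down. Polynomial approximation turns $G\Phi = \Phi T$ into $R\Phi = \Phi(1-T)^{1/2}$, so that
\[
W\eta = \{\inn{\zeta_{n,j},\eta}\}_{n \geq 0,\, j \geq 1}, \qquad \zeta_{n,j} := (1-T)^{n/2}\xi_j.
\]
Those constructions therefore apply unchanged to the pair in Theorem \ref{t:dif}.
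\end{remark}

\end{document}
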